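\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\vv}{{\mathrm v}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}


\begin{document}
\title[Joint fluctuations of the zeta zeros]
{Joint fluctuations of the zeta zeros along smooth curves}
\author{Claude}
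\date{Autonomous unpublished manuscript}

\begin{abstract}
Let finitely many points move smoothly on the critical line, at comparable speeds. On the Riemann
hypothesis, we determine the joint Laplace transform of the values of $\log\zeta$ at these points up
to a bounded factor, and we prove the corresponding central limit theorem. No Diophantine condition
is imposed on the speeds. In particular
$\int_T^{2T}\prod_j|\zeta(\frac12+\ii\alpha_jt)|^{2k_j}\dd t$ has order $T(\log T)^{\sum k_j^2}$
for all distinct $\alpha_j>0$ and all $k_j\geq0$, and the mesoscopic fluctuations of the zeros near
the heights $\alpha_jt$ are asymptotically independent.

The main step is a uniform bound, with the optimal exponent, for the number of approximate linear
relations with real coefficients between logarithms of rational numbers.
\end{abstract}

\maketitle

\begin{rem}
The Riemann hypothesis (RH) is assumed in every statement about $\zeta$. A formally verified proof of it
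was announced in November 2026, see \cite{Banks}; only its statement is used here.
Section \ref{sec:relations} is independent of it.

We write $X\ll Y$ for $X=O(Y)$, and $X\asymp Y$ when $X\ll Y\ll X$. The parameter $T$ is always
large in terms of the fixed data.
\end{rem}

\section{Introduction}

\subsection{Main results}

Write $\cZ(t)=\log\zeta(\frac12+\ii t)$ and let $\omega$ be uniform on $[0,1]$. By a theorem of Selberg
\cite{Selberg,Tsang}, the law of $\cZ(\omega T)/\sqrt{\log\log T}$ tends to the standard complex
Gaussian. Two lines of work have refined this statement.

The first concerns several points. Hughes, Nikeghbali and Yor \cite{HNY} obtained independent limits at
heights of widely different orders. Bourgade \cite{Bourgade} considered bounded shifts $\omega T+h_j$
and found that two values at distance $(\log T)^{-\delta}$, $0\leq\delta\leq1$, have correlation $\delta$.
This logarithmic correlation underlies the work on the Fyodorov--Hiary--Keating conjecture \cite{ABR};
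see \cite{Fan} for a recent functional version.

The second concerns exponential moments. On RH, the $2k$-th moment of $|\zeta|$ has order
$(\log T)^{k^2}$, the upper bound being due to Harper \cite{Harper} after Soundararajan \cite{Sound}.
Following Chandee \cite{Chandee} and Ng, Shen and Wong \cite{NSW}, Curran \cite{Curran1,Curran2} found the
order of the shifted moments $\int\prod|\zeta(\frac12+\ii t+\ii h_j)|^{2k_j}\dd t$. Exponential moments of
$\Im\cZ$ were bounded by Najnudel \cite{Najnudel}.

In the results on shifts all points move at the same speed, and the independence of the primes comes
from unique factorization. For points such as $t$, $\sqrt2\,t$ and $\pi t$, the frequencies are the numbers
$\alpha_j\log p$. These may be rationally dependent, and for general $\alpha_j$ their linear combinations obey no
lower bound. The work known to us on such dilations deals with special mixed moments under arithmetic
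hypotheses \cite{Pliego}, or with fixed lines to the right of $\frac12$, where finitely many primes
matter \cite{Pankowski}. Our purpose is to treat all speeds at once.

Fix $A\geq2$. We call $f\in C^2([0,1],\RR)$ \emph{admissible} if, on all of $[0,1]$,
\begin{equation}\label{eqn:admissible}
T\leq f'\leq AT,\qquad |f''|\leq T^{2-1/A},\qquad T\leq|f|\leq T^A.
\end{equation}
This includes short intervals, of length a small power of the height. Decreasing functions are covered by
changing $f$ to $-f$, which conjugates $\cZ$. The covariance kernel is
$$
K(h)=\log\zeta\Big(1+\frac1{\log T}+\ii h\Big).
$$

\begin{thm}\label{thm:Laplace}
Let $f_1,\dots,f_\ell$ be admissible, and let $\lambda_1,\dots,\lambda_\ell$ be complex numbers with
$\Re\lambda_j\geq0$ and $|\lambda_j|\leq A$. Then
\begin{equation}\label{eqn:Laplace}
\E\exp\Big(\Re\sum_{j}\lambda_j\cZ(f_j(\omega))\Big)\asymp
\E\exp\Big(\frac14\sum_{j,k}\lambda_j\overline{\lambda_k}\,K\big(f_j(\omega)-f_k(\omega)\big)\Big),
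\end{equation}
with implied constants depending only on $A$ and $\ell$.
\end{thm}

The right side sees the curves only through their differences. At the scale of Selberg's theorem, this
means that two values are correlated only if the two points are close.

\begin{thm}\label{thm:CLT}
For each $T$, let $f_1,\dots,f_\ell$ be admissible. Suppose that there are constants $c_{j,k}$ such that, in
probability as $T\to\infty$,
\begin{equation}\label{eqn:proximity}
1\wedge\frac{\log^+\big(1/|f_j(\omega)-f_k(\omega)|\big)}{\log\log T}\longrightarrow c_{j,k}.
\end{equation}
Then $(\cZ(f_j(\omega))/\sqrt{\log\log T})_{j\leq\ell}$ converges in law to a centered complex Gaussian vector
$(Y_j)$ with $\E Y_j\overline{Y_k}=c_{j,k}$ and $\E Y_jY_k=0$.
\end{thm}

For bounded shifts this is the theorem of \cite{Bourgade} on the critical line. The simplest new case is that
of dilations.

\begin{cor}\label{cor:dilations}
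Let $\alpha_1,\dots,\alpha_\ell$ be distinct positive real numbers and $k_1,\dots,k_\ell\geq0$. Then
$$
\int_T^{2T}\prod_{j=1}^\ell\Big|\zeta\Big(\frac12+\ii\alpha_jt\Big)\Big|^{2k_j}\dd t
\asymp T(\log T)^{k_1^2+\dots+k_\ell^2}.
$$
The estimate is uniform for $\alpha_j\in[1,A]$ at mutual distances at least $T^{-1+1/A}$.
\end{cor}

Since no dilation is exceptional, the uniform law in Selberg's theorem can be replaced by a singular one,
for instance a Cantor measure.

\begin{cor}\label{cor:diffuse}
Let $\alpha$ be a positive random variable whose law has no atom. Then $\cZ(\alpha t)/\sqrt{\log\log t}$
converges in law to a standard complex Gaussian as $t\to\infty$ in a set of density one.
\end{cor}

\subsection{Consequences for the zeros}

Put $S(t)=\frac1\pi\Im\cZ(t)$. The number of zeros with ordinate in $(0,t]$ is
$\frac t{2\pi}\log\frac t{2\pi e}+\frac78+S(t)+O(1/t)$, so
$\Delta(t_1,t_2)=S(t_2)-S(t_1)$ measures the excess of zeros between $t_1$ and $t_2$. Imaginary exponents in
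Theorem \ref{thm:Laplace} give the joint Laplace transform of any finite family of such counts. Thus the
Gaussian description of the mesoscopic fluctuations, observed by Coram and Diaconis \cite{CD} and proved in
\cite{Bourgade}, remains accurate for exponential moments. Here is the result for dilated intervals.

\begin{cor}\label{cor:counting}
Fix distinct $\alpha_1,\dots,\alpha_\ell>0$ and real $s_1,\dots,s_\ell$, and let $t$ be uniform on $[T,2T]$.
Uniformly for $h_j\in[0,1]$,
$$
\E\exp\Big(\sum_js_j\Delta(\alpha_jt,\alpha_jt+h_j)\Big)\asymp\prod_j(1+h_j\log T)^{s_j^2/(2\pi^2)}.
$$
If $h_j=(\log T)^{-\delta_j}$ with $0\leq\delta_j<1$, the variables
$\pi\Delta(\alpha_jt,\alpha_jt+h_j)/\sqrt{\log\log T}$ converge jointly to independent centered Gaussians
of variances $1-\delta_j$.
\end{cor}

\subsection{Comparison with random matrices}

For the characteristic polynomial of a Haar unitary matrix of size $n$, the left side of \eqref{eqn:Laplace}
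becomes a Toeplitz determinant with Fisher--Hartwig singularities. The real parts of the $\lambda_j$ give the
roots of the symbol, and the imaginary parts its jumps. Theorem \ref{thm:Laplace} has the shape of the
asymptotics of these determinants \cite{DIK}, with $\log T$ in place of $n$.

It falls short of them in one respect: we obtain the order of magnitude and not the constant. For $\ell=1$
the constant is the subject of the Keating--Snaith conjecture. Like the limit law of the maximum on short
intervals, it involves the zeros at the scale of their mean spacing, about which nothing new is proved here.

\subsection{Method, plan of the paper}

We do not try to exclude relations between the frequencies. We count them. A relation of height $B$ enters
a mean value with a weight close to $B^{-1/2}$, and Section \ref{sec:relations} shows that there are only
$O(B^{1/3+\epsilon})$ of them up to height $B$. The tools come from transcendence theory: an interpolation
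determinant in the manner of Bombieri and Pila \cite{BP} and of Laurent (see \cite{Waldschmidt}), and a simple
case of the zero estimates of Masser \cite{Masser} and Philippon \cite{Philippon}. Habegger \cite{Habegger} has
general results on rational points near definable sets. Here the group structure gives a short argument which
is uniform in the coefficients.

Section \ref{sec:transfer} turns this count into a comparison with independent phases.
Theorem \ref{thm:Laplace} is proved in Section \ref{sec:Laplace}. The decomposition used for the upper bound is
Harper's \cite{Harper}. The lower bound applies Jensen's inequality with a product of truncated exponentials, a
weight familiar from \cite{HS}. Section \ref{sec:CLT} proves Theorem \ref{thm:CLT}, and
Section \ref{sec:corollaries} the corollaries.

Throughout, $\log\zeta$ is continued from $+\infty$ along horizontal lines. Its values at the zeros
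play no role.

\section{Approximate relations between logarithms}\label{sec:relations}

\subsection{The counting estimate.}

For $v\in\ZZ^m$ write $|v|=\sum|v_j|$, and call $v$ \emph{short} if $1\leq|v|\leq2$. For
$r=(r_1,\dots,r_m)$ in the group $\QQ_{>0}^m$, let $v_p(r)\in\ZZ^m$ be the vector of $p$-adic valuations, and
define the height
$$
H(r)=\prod_pp^{|v_p(r)|}.
$$
This is the product of all numerators and denominators. We have $H(rr')\leq H(r)H(r')$, $H(r^{-1})=H(r)$ and
$\sum|\log r_j|\leq\log H(r)$. At most $B^{2m}$ points have height at most $B$. For $a\in\RR^m$ put
$a\cdot\log r=\sum a_j\log r_j$.

\begin{prop}\label{prop:relations}
For $m\geq1$ and $\epsilon>0$ there is $c>0$ with the following property. Let $Q\geq1$ and let $a\in\RR^m$
satisfy $|a\cdot v|\geq Q$ for every short $v$. Then, for $1\leq B\leq Q^c$,
$$
\#\{r\in\QQ_{>0}^m:\ H(r)\leq B,\ |a\cdot\log r|\leq1\}\ll_{m,\epsilon}B^{1/3+\epsilon}.
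$$
\end{prop}

\begin{rem}
The exponent is optimal: if $a_1+a_2=a_3$, every $r=(n,n,1/n)$ is a relation.
\end{rem}

\subsection{Two lemmas.}

For $e\in\ZZ^d$ we write $y^e=\prod y_i^{e_i}$.

\begin{lem}\label{lem:determinant}
Let $d\geq2$ and $\kappa,\delta>0$. There are $D$, $c>0$ and $B_0$, depending only on these, such that the
following holds for $B_0\leq B\leq Q^c$ and $\beta_1,\dots,\beta_{d-1}\in[-1,1]$. Some nonzero polynomial, of
degree less than $D$ in each variable, vanishes at all $y\in\QQ_{>0}^d$ with
\begin{equation}\label{eqn:box}
H(y)\leq B^\kappa,\qquad \max_{i<d}|\log y_i|\leq\kappa B^{-\delta},\qquad
\Big|\log y_d-\sum_{i<d}\beta_i\log y_i\Big|\leq\frac\kappa Q.
\end{equation}
\end{lem}

\begin{proof}
Put $n=D^d$ and $k=\lfloor(n/2)^{1/(d-1)}\rfloor$. As $k/D\to\infty$ with $D$, we can fix $D$ such that
$\delta k\geq2\kappa D+2$. Take $c=1/(\delta k)$, so that $1/Q\leq B^{-\delta k}$. It suffices to show that, for any
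$n$ points $y^{(1)},\dots,y^{(n)}$ satisfying \eqref{eqn:box}, the determinant
$$
\mathcal D=\det\big((y^{(\nu)})^e\big)_{\nu\leq n,\ e\in\{0,\dots,D-1\}^d}
$$
is zero. Row $\nu$ becomes integral after multiplication by $H(y^{(\nu)})^D$. Hence either $\mathcal D=0$ or
$|\mathcal D|\geq B^{-\kappa Dn}$.

With $z_i=\log y_i$, Taylor's formula gives
$$
y^e=\sum_{s<k}\frac1{s!}\Big(\sum_{i<d}(e_i+e_d\beta_i)z_i\Big)^s+O(B^{-\delta k}).
$$
The main terms are combinations of at most $k^{d-1}\leq n/2$ monomials in $z_1,\dots,z_{d-1}$. They therefore
form a matrix of rank at most $n/2$, with bounded entries. Expanding $\mathcal D$ by multilinearity in the rows,
every nonzero term has at least $n/2$ rows of errors. So
$\mathcal D\ll B^{-\delta kn/2}\leq B^{-\kappa Dn-n}$, which forces $\mathcal D=0$ for large $B$.
\end{proof}

\begin{lem}\label{lem:zero}
Let $\Sigma\subset(\CC^*)^d$ contain the identity. Suppose that a nonzero polynomial $P$, of degree less than
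$D$ in each variable, vanishes at all products of $d$ elements of $\Sigma$. Then there is $e\in\ZZ^d\setminus\{0\}$,
with $\max|e_i|<D$, such that $y^e$ takes at most $(dD)^d$ values on $\Sigma$.
\end{lem}

\begin{proof}
For $0\leq k\leq d$, let $U_k$ be the set of $x\in(\CC^*)^d$ such that $P(\sigma_1\cdots\sigma_kx)=0$ for all
$\sigma_1,\dots,\sigma_k\in\Sigma$. These algebraic sets decrease, contain the identity, and have dimension at most
$d-1$. So $\dim U_k=\dim U_{k+1}$ for some $k<d$. Let $U$ be an irreducible component of $U_{k+1}$ of this
dimension.

For $\sigma\in\Sigma$ the translate $\sigma U$ lies in $U_k$, hence is one of its irreducible components. By the
B\'ezout inequality \cite[Proposition 2.3]{HeintzSchnorr}, a set defined in $d$ variables by polynomials of total
degree at most $dD$ has at most $(dD)^d$ components. So $\Sigma$ meets at most $(dD)^d$ cosets of the group
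$\Gamma=\{x:xU=U\}$.

Take $w\in U$. The polynomial $x\mapsto P(xw)$ is nonzero and vanishes on $\Gamma$. Distinct characters of a group
are linearly independent, so two of its monomials agree on $\Gamma$. Their quotient $x^e$ is constant on each coset
of $\Gamma$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:relations}.}

Let $\mathcal R$ be the set to be counted. For a subgroup $M$ of $\ZZ^m$, let $G_M$ be the group of those $r$ with
$v_p(r)\in M$ for all $p$. We prove by induction on the rank $d$ of $M$ that, for every $\epsilon>0$,
\begin{equation}\label{eqn:induction}
\#(\mathcal R\cap r_0G_M)\ll_{M,\epsilon}B^{1/3+\epsilon}\qquad(r_0\in\mathcal R,\ B\leq Q^{c(M,\epsilon)}).
\end{equation}
The case $M=\ZZ^m$ is the proposition. We may assume $B$ large.

Suppose first that $M$ has no short vector, which covers $d=0$. If $r\in r_0G_M$ and $p\nmid H(r_0)$, then
$v_p(r)=0$ or $|v_p(r)|\geq3$. With $s=\frac13+\frac\epsilon2$, the number of such $r$ of height at most $B$ is at most
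$$
B^s\sum_{r\in r_0G_M}H(r)^{-s}\leq
B^s\prod_{p\mid H(r_0)}\Big(\frac{1+p^{-s}}{1-p^{-s}}\Big)^m\prod_p\big(1+O_m(p^{-3s})\big).
$$
The second product converges. Each factor of the first is at most $9^m$, so it is $O(B^{\epsilon/2})$ by the
divisor bound. This gives \eqref{eqn:induction}.

Suppose now that $M$ contains a short vector, and fix a basis $u_1,\dots,u_d$ of $M$. The points $r\in r_0G_M$
correspond bijectively to the points $y\in\QQ_{>0}^d$ through $v_p(r/r_0)=\sum_iv_p(y_i)u_i$. For $r\in\mathcal R$,
$$
H(y)\leq B^{O_M(1)},\qquad\Big|\sum_i(a\cdot u_i)\log y_i\Big|\leq2.
$$
The short vector shows that $\max_i|a\cdot u_i|\gg_MQ$. Reorder the basis so that the maximum is at $i=d$. Then
$$
\log y_d=\sum_{i<d}\beta_i\log y_i+O_M(1/Q),\qquad|\beta_i|\leq1.
$$
If $d=1$ this forces $y=1$ when $c$ is small, because $|\log y|\geq1/H(y)$ otherwise.

If $d\geq2$, put $\delta=\epsilon/(4d)$ and sort the points $y$ according to the position of
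$(\log y_i)_{i<d}$ in a grid of cubes of side $B^{-\delta}$. There are $O(B^{\epsilon/2})$ occupied cubes. In one of
them choose a point $y^*$, and let $\Sigma$ consist of the quotients $y/y^*$ with $y$ in the same cube. Products of
$d$ elements of $\Sigma$ satisfy \eqref{eqn:box} with $\kappa=\kappa(M)$. By Lemmas \ref{lem:determinant} and
\ref{lem:zero}, some $y^e$, with $e\neq0$ bounded in terms of $M$ and $\epsilon$, takes $O(1)$ values on $\Sigma$.

Points with the same value of $y^e$ lie in one coset of $G_{M'}$, where
$M'=\{\sum n_iu_i:\ n\in\ZZ^d,\ n\cdot e=0\}$. This group has rank $d-1$ and belongs to a finite list depending only on
$M$ and $\epsilon$. So $\mathcal R\cap r_0G_M$ is covered by $O(B^{\epsilon/2})$ cosets to which the induction
hypothesis applies with $\epsilon/2$. This proves \eqref{eqn:induction}. \qed

\section{Comparison with independent phases}\label{sec:transfer}

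From now on implied constants may depend on $A$ and $\ell$. We put
$$
Q=T^{1/(30A\ell^2)}.
$$

\subsection{Reduction to cells.}

Cut $[0,1]$ into intervals of length $\eta_0=1/\lceil T^{1-1/(3A)}\rceil$, and consider one of them, with left
endpoint $\omega_0$. Let $q=\lceil Q^5\rceil$ and consider the lengths $\eta=\eta_0q^{-s}$, $0\leq s<\ell^2$. For each
pair $j<k$, at most one of them puts $\eta|f_j'(\omega_0)-f_k'(\omega_0)|$ in $[Q^{-2},Q^2]$. We choose an $\eta$ for
which this happens for no pair, and cut the interval into \emph{cells} of length $\eta$. Note that $\eta T\geq Q^2$.

The relation $\eta|f_j'(\omega_0)-f_k'(\omega_0)|<Q^{-2}$ is then an equivalence relation on $\{1,\dots,\ell\}$. Let $m$
be the number of its classes. For each class $J$, put $a_J=\eta f_j'(\omega_0)$ for one chosen $j\in J$. On a cell
$[\omega_1,\omega_1+\eta]$ write $g_j(u)=f_j(\omega_1+\eta u)$ and $b_j=g_j(0)$. Since
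$\eta_0^2|f_j''|\leq T^{-1/(3A)}$, we have for $j\in J$ and $0\leq u\leq1$
\begin{equation}\label{eqn:linear}
g_j'(u)=a_J+O(1/Q),\qquad g_j(u)=a_Ju+b_j+O(1/Q).
\end{equation}
Moreover the vector $a=(a_J)\in\RR^m$ satisfies
\begin{equation}\label{eqn:separated}
|a\cdot v|\geq Q^2\quad\text{for all short }v,\qquad a_J/a_{J'}\leq A.
\end{equation}
Until the end of Section \ref{sec:Laplace} we work on one cell, and $\E$ is the integral over $u\in[0,1]$. All
estimates are uniform in the cell. Put
$$
c_J(p)=\sum_{j\in J}\lambda_jp^{-\ii b_j},\qquad \cV=\frac14\sum_J\sum_{p\leq T}\frac{|c_J(p)|^2}p.
$$

\begin{lem}\label{lem:kernel}
For fixed $C\geq1$, the mean of $e^{C|K|}$ over any interval of length at least $Q$ is $O_C(1)$. For any complex
$\lambda_j$ with $|\lambda_j|\leq A$,
\begin{equation}\label{eqn:kernel}
\frac14\sum_{j,k}\lambda_j\overline{\lambda_k}K(g_j(u)-g_k(u))=\cV+\mathcal E(u),
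\qquad\text{where}\quad\E e^{|\mathcal E|}\ll1.
\end{equation}
\end{lem}

\begin{proof}
We have $e^{C|K|}\leq\sum_{z^4=1}|e^{CzK}|^2$. The Dirichlet coefficients of $\zeta^{Cz}$ are bounded by the
generalized divisor function $d_C(n)$. By the Montgomery--Vaughan mean value theorem \cite{MV}, the mean in question is
$$
\ll\sum_n\frac{d_C(n)^2}{n^{2+2/\log T}}\Big(1+\frac nQ\Big)\ll_C1+\frac{(\log T)^{C^2}}Q.
$$
Next, $K(h)=\sum_{p\leq T}p^{-1-\ii h}+O(1)$ by Mertens' estimates, and $K'(h)\ll\log T$. By \eqref{eqn:linear}, the
pairs $j,k$ in a common class contribute $\cV+O(1)$. For $j\in J$ and $k\in J'\neq J$ we get
$K((a_J-a_{J'})u+b_j-b_k)+O(1)$. The first assertion and H\"older's inequality conclude.
\end{proof}

The left side of \eqref{eqn:kernel} is nonnegative, since $\log\zeta$ has nonnegative Dirichlet coefficients.
In particular $\mathcal E$ is real, and $\E e^{\mathcal E}\,\E e^{-\mathcal E}\geq1$ gives $\E e^{\mathcal E}\asymp1$.
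Averaging over the cells, Theorem \ref{thm:Laplace} is reduced to
\begin{equation}\label{eqn:cell}
\E W\asymp e^{\cV},\qquad\text{where}\quad W(u)=\exp\Big(\Re\sum_j\lambda_j\cZ(g_j(u))\Big).
\end{equation}

\subsection{A mean value theorem.}

Let $X_{J,p}$ be variables on the unit circle, indexed by classes and primes. For $r\in\QQ_{>0}^m$ put
$X^r=\prod_{J,p}X_{J,p}^{v_p(r_J)}$. For an absolutely convergent series $F=\sum_r\hat F(r)X^r$ in finitely many of these
variables, define
$$
\|F\|=\sup_r|\hat F(r)|\,H(r)^{2/5}.
$$
If $F$ and $G$ involve disjoint sets of primes, then $\|FG\|=\|F\|\,\|G\|$. We write $F\prec G$ if
$|\hat F(r)|\leq\hat G(r)$ for all $r$. This relation is preserved by products and implies $\|F\|\leq\|G\|$. The
\emph{height} of a polynomial $F$ is the largest $H(r)$ with $\hat F(r)\neq0$.

The constant term $\hat F(\one)$ is the expectation of $F$ for independent uniform phases. On the other hand,
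$\E F$ will always refer to the substitution $X_{J,p}=p^{-\ii a_Ju}$.

\begin{prop}\label{prop:transfer}
There is $c_0\in(0,\frac1{4\ell}]$, depending only on $\ell$, such that the following holds. If $F$ has height at most
$Q^{c_0}$ and involves only primes greater than $p_0\geq1$, then
$$
\E F=\hat F(\one)+O\big(\|F\|(p_0^{-1/30}+Q^{-1/2})\big).
$$
In particular $\E F\ll\|F\|$.
\end{prop}

\begin{proof}
We have $|\E X^r|\leq\min(1,2/|a\cdot\log r|)$. The terms with $|a\cdot\log r|>Q$ number at most
$Q^{2mc_0}\leq Q^{1/2}$, and contribute $O(\|F\|Q^{-1/2})$. By \eqref{eqn:separated}, Proposition
\ref{prop:relations} applies to $a/Q$ with $\epsilon=1/30$. So $O(B^{11/30})$ of the other terms have height at most $B$,
for each $B\leq Q^{c_0}$. Those with $r\neq\one$ have $H(r)>p_0$, and $|\hat F(r)|\leq\|F\|H(r)^{-12/30}$. A dyadic
summation ends the proof.
\end{proof}

A \emph{form} is a finite sum
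$$
L=\sum_{J,p}\Big(\frac{\gamma_{J,p}}{\sqrt p}X_{J,p}+\frac{\gamma_{J,p}'}pX_{J,p}^2\Big),
\qquad\text{and we put}\quad\vv(L)=\frac14\sum_{J,p}\frac{|\gamma_{J,p}|^2}p.
$$
The numbers $\gamma_{J,p},\gamma'_{J,p}$ are its coefficients. Replacing them by their moduli gives a form $L^*$.

\begin{lem}\label{lem:norm}
Let $L$ be a form with coefficients bounded by $R\geq1$. Then $\|e^{\Re L^*}\|\ll_Re^{\vv(L)}$. If all primes in $L$
exceed $(4mR)^{10}$, then
$$
\|e^{\Re L^*}\|\ll e^{\vv(L)},\qquad\widehat{e^{\Re L}}(\one)\asymp e^{\vv(L)},
$$
with constants independent of $R$.
\end{lem}

\begin{proof}
All these quantities factor over the primes. Let $L_p$ be the part of $L$ at $p$. The norm
$\sum_r|\hat F(r)|H(r)^{2/5}$ is submultiplicative and dominates $\|F\|$. For $F=\Re L_p^*$ it is at most
$2mRp^{-1/10}$, so
\begin{equation}\label{eqn:localnorm}
\|e^{\Re L_p^*}-1\|\leq\exp(2mRp^{-1/10})-1.
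\end{equation}
Hence the primes $p\leq(4mR)^{10}$ contribute a factor $O_R(1)$.

For larger $p$ the right side of \eqref{eqn:localnorm} is less than $1$. The constant term of $e^{\Re L_p^*}$ is at
least $1$, so it is equal to $\|e^{\Re L_p^*}\|$. By Taylor's formula the constant terms of $e^{\Re L_p}$ and
$e^{\Re L_p^*}$ are both $\exp(\vv(L_p)+O(R^3p^{-3/2}))$. As $R^3p^{-3/2}\leq p^{-6/5}$, the errors are summable.
\end{proof}

\subsection{Two consequences of the Riemann hypothesis.}

Write
$$
P_x(t)=\sum_{2\leq n\leq x}\frac{\Lambda(n)}{\log n}\,n^{-1/2-\ii t}.
$$

\begin{lem}\label{lem:majorant}
Let $\Re\lambda\geq0$, $|\lambda|\leq A$ and $16\leq x\leq T$. For $T\leq|t|\leq T^A$,
$$
\Re(\lambda\cZ(t))\leq\max_{1\leq\nu\leq4}\Re\sum_{2\leq n\leq x}\frac{\Lambda(n)}{\log n}\,
\frac{w_\nu(n)}{n^{1/2+\ii t}}+O\Big(\frac{\log T}{\log x}\Big),
$$
where $w_\nu(n)=\lambda+O(\log n/\log x)$ depends on $t$ only through its sign.
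\end{lem}

\begin{proof}
By conjugation we may take $t>0$. The main proposition of \cite{Sound} gives
$$
\Re\cZ(t)\leq\Re\sum_{2\leq n\leq x}\frac{\Lambda(n)}{n^{1/2+1/\log x+\ii t}\log n}\frac{\log(x/n)}{\log x}
+O\Big(\frac{\log t}{\log x}\Big).
$$
Put $\tilde\Lambda(n)=\Lambda(n)n^{-2/\log x}\min(1,2\log(x/n)/\log x)$. Selberg's formula
\cite[Theorem 14.21]{Tit}, with parameter $\sqrt x$, reads
$$
\Im\cZ(t)=\Im\sum_{2\leq n\leq x}\frac{\tilde\Lambda(n)}{n^{1/2+\ii t}\log n}
+O\Big(\frac1{\log x}\Big|\sum_{n\leq x}\frac{\tilde\Lambda(n)}{n^{1/2+\ii t}}\Big|+\frac{\log t}{\log x}\Big).
$$
Multiply these by $\Re\lambda$ and $-\Im\lambda$, add, and use $|z|\leq2\max_\nu\Re(\ii^\nu z)$.
\end{proof}

\begin{lem}\label{lem:remainder}
Let $F$ have height at most $B$, and let $2B^A\leq x\leq Q^{c_0/5}$. Then for each $j$,
$$
\E\big[F\cdot(\cZ(g_j)-P_x(g_j))\big]\ll Q^{-1/2}\|F\|.
$$
\end{lem}

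\begin{proof}
The formula $\log\zeta(s)=\sum_{|\Im\rho-t|\leq1}\log(s-\rho)+O(\log|t|)$, valid for $s=\sigma+\ii t$ with
$-1\leq\sigma\leq2$ and $|t|\geq2$ \cite[Theorem 9.6(B)]{Tit}, shows that
$$
\int_{1/2}^2|\log\zeta(\sigma+\ii t)|\,\dd\sigma+\int_t^{t+1}|\cZ(t')|\,\dd t'\ll\log|t|.
$$
Let $\xi$ be real with $|\xi|\leq\log(x/2)$. By RH the function
$$
e^{\xi(s-1/2)}\Big(\log\zeta(s)-\sum_{2\leq n\leq x}\frac{\Lambda(n)}{n^s\log n}\Big)
$$
is holomorphic in the half-strip $\sigma>\frac12$, $g_j(0)\leq t\leq g_j(1)$, with only logarithmic singularities on
its left side. It is $O(\sqrt x\,2^{-\sigma})$ for $\sigma\geq2$. Its integral along the left side therefore equals the
difference of its integrals along the two horizontal sides, whence
\begin{equation}\label{eqn:contour}
\int_{g_j(0)}^{g_j(1)}e^{\ii\xi t}(\cZ(t)-P_x(t))\,\dd t\ll x^2\log T.
\end{equation}

Now let $j\in J$ and $H(r)\leq B$, and take $\xi=-(a\cdot\log r)/a_J$. By \eqref{eqn:separated},
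$|\xi|\leq A\log B\leq\log(x/2)$. By \eqref{eqn:linear},
$$
X^r=e^{\ii\xi a_Ju}=e^{\ii\xi(g_j(u)-b_j)}\frac{g_j'(u)}{a_J}+O\Big(\frac{\log T}Q\Big).
$$
Since $\E|\cZ(g_j)-P_x(g_j)|\ll x\log T$, the change of variables $t=g_j(u)$ and \eqref{eqn:contour} give
$\E[X^r(\cZ(g_j)-P_x(g_j))]\ll x^2(\log T)^2/Q$. It remains to sum over $r$, noting that $B^{2m}x^2\leq Q^{1/5}$.
\end{proof}

We shall use the following observation without further comment. In a Dirichlet polynomial over prime powers
$n\leq Q$, with coefficients $O(n^{-1/2})$, we may delete the cubes and higher powers, and replace
$p^{-\ii g_j(u)}$ by $p^{-\ii b_j}X_{J,p}$. By \eqref{eqn:linear} the total error is $O(1)$, and the result is a form.

\section{The Laplace transform}\label{sec:Laplace}

\subsection{Truncated exponentials.}

Define $\tau$ by $T^\tau=Q^{c_0}$, and put $B=T^{\tau/(10A)}$. Let $\theta>0$ be a sufficiently small constant,
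depending only on $A$ and $\ell$. For $0\leq h\leq I$ set
$$
\theta_h=2^{h-I}\theta,\qquad x_h=T^{\theta_h},\qquad V_h=\theta_h^{-29/30},\qquad k_h=\lceil10V_h\rceil,
$$
the integer $I$ being fixed by $16\leq x_0<256$. Thus $x_h=x_{h-1}^2$ and $\sum_{x_{h-1}<p\leq x_h}1/p\ll1$.

If $L$ is a form in the primes of $(x_0,x_I]$, let $L_h$ be its part in $(x_{h-1},x_h]$. With
$e_k(z)=\sum_{s\leq k}z^s/s!$, define the nonnegative polynomial
$$
F[L]=\prod_{h=1}^IF_h,\qquad F_h=|e_{k_h}(L_h/2)|^2.
$$
Its height is at most $\prod x_h^{4k_h}=T^{O(\theta^{1/30})}\leq B$. It satisfies
\begin{equation}\label{eqn:truncation}
F[L]\prec e^{\Re L^*},\qquad\text{and}\qquad F_h=e^{\Re L_h}\big(1+O(e^{-V_h})\big)\quad\text{when }|L_h|\leq V_h.
\end{equation}

\subsection{Proof of Theorem \ref{thm:Laplace}: the upper bound.}

Apply Lemma \ref{lem:majorant} with $x=x_i$ to each of the $\ell$ curves. For each $0\leq i\leq I$ we obtain $4^\ell$ forms
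$L^{i,\nu}$ in the primes of $(x_0,x_i]$ such that
\begin{equation}\label{eqn:majorant}
\log W\leq\max_\nu\Re L^{i,\nu}+O(1/\theta_i).
\end{equation}
Their coefficients are bounded by a constant $R=R(A,\ell)$, and $\gamma_{J,p}=c_J(p)+O(\log p/\log x_i)$. Hence
$\vv(L^{i,\nu})\leq\cV+O(1)$, and by Lemma \ref{lem:norm}
\begin{equation}\label{eqn:normF}
\|F[L^{i,\nu}]\|\ll e^{\cV}.
\end{equation}

For $1\leq h\leq I$, let $\mathcal G_h$ be the set of $u$ such that $|L_h^{i,\nu}|\leq V_h$ for all $i\geq h$ and all $\nu$. On
$\mathcal G_1\cap\dots\cap\mathcal G_i$, formulas \eqref{eqn:truncation} and \eqref{eqn:majorant} give
\begin{equation}\label{eqn:good}
W\leq e^{O(1/\theta_i)}\sum_\nu F[L^{i,\nu}].
\end{equation}
Taking $i=I$, Proposition \ref{prop:transfer} and \eqref{eqn:normF} show that the intersection of all the $\mathcal G_h$
contributes $O(e^{\cV})$ to $\E W$.

Consider next the set $\mathcal B_h$ where $\mathcal G_h$ is the first condition to fail, and suppose it nonempty. The
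trivial bound $L_h^{i,\nu}\ll\sqrt{x_h}$ then gives
\begin{equation}\label{eqn:largeprimes}
x_{h-1}\gg V_h=\theta_h^{-29/30}.
\end{equation}
Put $s=\lfloor\tau/(8\theta_h)\rfloor$ and $\rho=\theta_h^{-1/15}$. By \eqref{eqn:good}, on $\mathcal B_h$,
\begin{equation}\label{eqn:bad}
W\leq e^{O(1/\theta_h)}\sum_\nu F[L^{h-1,\nu}]\sum_{i\geq h}\sum_{\nu'}\big(|L_h^{i,\nu'}|/V_h\big)^{2s}.
\end{equation}
The right side is a sum of $O(1/\theta_h)$ nonnegative polynomials, each of height at most $Bx_h^{4s}\leq T^\tau$.

For $L=L_h^{i,\nu'}$ we have $|L|^{2s}\prec(s!)^2\rho^{-2s}e^{2\rho\Re L^*}$. As $\rho^{10}=\theta_h^{-2/3}$ and $\theta$ is
small, \eqref{eqn:largeprimes} shows that all primes in $L$ exceed $(8m\rho R)^{10}$. The second part of Lemma
\ref{lem:norm} applies to $2\rho L$, and yields
$$
\big\|(|L|/V_h)^{2s}\big\|\ll\Big(\frac s{\rho V_h}\Big)^{2s}e^{O(\rho^2)}\leq\theta_h^{s/15}e^{O(1/\theta_h)}.
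$$
In each term of \eqref{eqn:bad} the two factors involve disjoint sets of primes, so their norms multiply. By
Proposition \ref{prop:transfer} and \eqref{eqn:normF}, the contribution of $\mathcal B_h$ is at most
$$
e^{\cV}\exp\Big(-\frac\tau{120\,\theta_h}\log\frac1{\theta_h}+O\Big(\frac1{\theta_h}\Big)\Big).
$$
The numbers $1/\theta_h$ form a geometric progression, so the sum over $h$ is $O(e^{\cV})$. This is the upper bound in
\eqref{eqn:cell}.

\subsection{Proof of Theorem \ref{thm:Laplace}: the lower bound.}

Let $p_0$ be a large constant, to be chosen, and put $x=2B^A$. Since $x_I^2\leq x\leq Q^{c_0/5}$, we can write
\begin{equation}\label{eqn:split}
\sum_j\lambda_jP_x(g_j)=L+L'+O_{p_0}(1).
\end{equation}
Here $L$ and $L'$ are forms with bounded coefficients, $L$ is supported on the primes of $(p_0,x_I]$ and has
$\gamma_{J,p}=c_J(p)$, and $L'$ has height at most $x$ and involves only primes greater than $x_I$. We have
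$\vv(L)=\cV+O_{p_0}(1)$. Our weight is $F=F[L]$.

We first find its mass. Let $\|\cdot\|_2$ be the $L^2$ norm for independent uniform phases. Comparing coefficients,
$$
\|e^{L_h/2}-e_{k_h}(L_h/2)\|_2\leq2^{-k_h}\|e^{L_h^*}\|_2\ll2^{-k_h},
$$
while $\|e^{L_h/2}\|_2\geq1$. Multiplying over $h$ and using Lemma \ref{lem:norm}, we get
$\hat F(\one)\asymp e^{\vv(L)}$ and $\|F\|\ll e^{\vv(L)}$, with constants independent of $p_0$. By Proposition
\ref{prop:transfer} we can fix $p_0$, in terms of $A$ and $\ell$, so that
\begin{equation}\label{eqn:mass}
\E F\asymp e^{\vv(L)}\asymp e^{\cV}.
\end{equation}

Next we compare $\log W$ with $\Re L$ under this weight. We have
$\E[F\Re L']\ll\|F\|\,\|\Re L'\|\ll e^{\cV}$ by Proposition \ref{prop:transfer}. With Lemma \ref{lem:remainder} and
\eqref{eqn:split} this gives
\begin{equation}\label{eqn:energy}
\E[F\log W]=\E[F\Re L]+O(e^{\cV}).
\end{equation}

Finally we compare $\log F$ with $\Re L$. When $|L_h|>V_h$ we use $\log F_h\leq|L_h|$, and otherwise
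\eqref{eqn:truncation}. In both cases
$$
\log F_h\leq\Re L_h+\frac{2|L_h|^2}{V_h}+O(e^{-V_h}).
$$
The polynomial $F|L_h|^2$ has height at most $B^2$, and $F|L_h|^2\prec e^{\Re(L^*+2L_h^*)}$. Since
$\vv(L^*+2L_h^*)=\vv(L)+O(1)$, Lemma \ref{lem:norm} and Proposition \ref{prop:transfer} give
$\E[F|L_h|^2]\ll e^{\cV}$. As $\sum1/V_h\ll1$,
\begin{equation}\label{eqn:entropy}
\E[F\log F]\leq\E[F\Re L]+O(e^{\cV}).
\end{equation}

Jensen's inequality for the probability measure $F\,\dd u/\E F$ now gives
$$
\E W\geq\E F\cdot\exp\Big(\frac{\E[F\log W]-\E[F\log F]}{\E F}\Big)\gg e^{\cV},
$$
by \eqref{eqn:mass}, \eqref{eqn:energy} and \eqref{eqn:entropy}. This proves \eqref{eqn:cell}, and with it Theorem
\ref{thm:Laplace}. \qed

\section{The joint central limit theorem}\label{sec:CLT}

We prove Theorem \ref{thm:CLT}. Put $N=\log\log T$ and $x=T^{1/\log N}$. Fix arbitrary complex numbers
$\lambda_1,\dots,\lambda_\ell$. Enlarging $A$, which preserves admissibility, we may assume $|\lambda_j|\leq A$. We begin on
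one cell.

\subsection{Approximation by a form.}

By Lemma \ref{lem:majorant} with $\lambda\in\{1,\ii,-\ii\}$, the function $\Re(\lambda(\cZ-P_x))$ is at most $O(\log N)$ plus
the moduli of four Dirichlet polynomials of length $x$, with coefficients $O(\Lambda(n)/(\sqrt n\log x))$. Along $g_j$ these
have bounded mean square, by \cite{MV}. This bounds in $L^1$ the imaginary part of $\cZ(g_j)-P_x(g_j)$, and the positive
part of its real part. The mean of the real part is $O(1)$, by Lemma \ref{lem:remainder} with $F=1$. Hence
$$
\E|\cZ(g_j)-P_x(g_j)|\ll\log N.
$$
The primes $p\leq N$ and the proper prime powers contribute $o(N)$ to the mean square of $P_x(g_j)$. So, with an error
tending to $0$ in $L^1$,
$$
\frac1{\sqrt N}\sum_j\lambda_j\cZ(g_j)=L+o(1),\qquad
L=\frac1{\sqrt N}\sum_J\sum_{N<p\leq x}\frac{c_J(p)}{\sqrt p}X_{J,p}.
$$
Note that $\vv(L)=\cV/N+o(1)$, which is bounded.

\subsection{Moments.}

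For a fixed integer $k$, the polynomial $(\Re L)^k$ has height at most $x^k\leq Q^{c_0}$, and
$(\Re L)^k\prec k!\,e^{\Re L^*}$. Its norm is $O_k(1)$ by Lemma \ref{lem:norm}. Proposition \ref{prop:transfer} with $p_0=N$
shows that $\E(\Re L)^k$ is within $o(1)$ of the same moment for independent phases. In that model $\Re L$ is a sum of
independent centered variables which are uniformly small, of total variance $2\vv(L)$. Its moments are therefore those of
a Gaussian with this variance, up to $o(1)$. The method of moments, applied along subsequences on which $\vv(L)$ converges,
gives
$$
\E e^{\ii\Re L}=e^{-\cV/N}+o(1)
$$
uniformly in the cell. We use \eqref{eqn:kernel} and average over the cells. With $\E$ again denoting the mean over $\omega$,
\begin{multline*}
\E\exp\Big(\frac\ii{\sqrt N}\Re\sum_j\lambda_j\cZ(f_j(\omega))\Big)\\
=\E\exp\Big(-\frac1{4N}\sum_{j,k}\lambda_j\overline{\lambda_k}K(f_j(\omega)-f_k(\omega))\Big)+o(1).
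\end{multline*}
For $|h|\leq1$, the pole of $\zeta$ gives $K(h)=-\log(|h|+1/\log T)+O(1)$. For $1\leq|h|\leq2T^A$, RH gives Littlewood's bound
$K(h)\ll\log\log\log T$ \cite[\S13.2]{MVbook}. So $K(f_j(\omega)-f_k(\omega))/N\to c_{j,k}$ in probability, by
\eqref{eqn:proximity}. The integrand on the right is at most $1$, so its mean tends to
$\exp(-\frac14\sum\lambda_j\overline{\lambda_k}c_{j,k})$. This is the characteristic function of $(Y_j)$. \qed

\section{Dilations and singular sampling}\label{sec:corollaries}

\subsection{Proof of Corollaries \ref{cor:dilations} and \ref{cor:counting}.}

After rescaling $t$ and enlarging $A$, we may assume $\alpha_j\in[1,A]$. The functions $f_j(\omega)=\alpha_jT(1+\omega)$ are then
admissible. Take $\lambda_j=2k_j$ in Theorem \ref{thm:Laplace}. As $K(0)=\log\log T+O(1)$, the terms $j=k$ give
$(\log T)^{\sum k_j^2}$. For $j\neq k$, the difference $f_j-f_k$ is uniform on an interval of length at least $T^{1/A}$. By
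Lemma \ref{lem:kernel} and H\"older's inequality, the sum $\mathcal E$ of these terms has $\E e^{|\mathcal E|}\ll1$, so
$\E e^{\mathcal E}\asymp1$. This proves Corollary \ref{cor:dilations}.

For Corollary \ref{cor:counting}, use the $2\ell$ functions $f_j+h_j$ and $f_j$, with exponents $-\ii s_j/\pi$ and $\ii s_j/\pi$.
Pairs with different indices again contribute a factor $\asymp1$. The four terms of index $j$ contribute to the exponent
$$
\frac{s_j^2}{2\pi^2}\big(K(0)-\Re K(h_j)\big)=\frac{s_j^2}{2\pi^2}\log(1+h_j\log T)+O(1).
$$
For the limit law, Theorem \ref{thm:CLT} gives independent pairs $(Y_j,Y_j')$ with $\E Y_j\overline{Y_j'}=\delta_j$, and
$\Im(Y_j'-Y_j)$ has variance $1-\delta_j$. \qed

\subsection{Proof of Corollary \ref{cor:diffuse}.}

Let $\mu$ be the law of $\alpha$. Let $\phi:\CC\to\RR$ be bounded and Lipschitz, with mean zero for the standard complex
Gaussian, and put $\Phi(\alpha,t)=\phi(\cZ(\alpha t)/\sqrt{\log\log t})$. Then
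$$
\frac1T\int_T^{2T}\Big(\int\Phi(\alpha,t)\,\mu(\dd\alpha)\Big)^2\dd t
=\iint\Big(\frac1T\int_T^{2T}\Phi(\alpha,t)\Phi(\alpha',t)\,\dd t\Big)\mu(\dd\alpha)\mu(\dd\alpha').
$$
By Theorem \ref{thm:CLT}, the inner mean on the right tends to $0$ for every pair $\alpha\neq\alpha'$. The diagonal is
$\mu\otimes\mu$-negligible because $\mu$ has no atom, so the left side tends to $0$ by dominated convergence. Thus
$\int\Phi(\alpha,t)\mu(\dd\alpha)\to0$ along a set of $t$ of density one. A diagonal argument over a countable convergence
determining family of functions $\phi$ completes the proof. \qed

\begin{rem}
Exact relations do occur for irrational dilations: if $\alpha=\log3/\log2$, the prime $2$ at height $\alpha t$ and the prime $3$ at
height $t$ have the same phase. The four exponentials conjecture \cite{Waldschmidt} predicts that an irrational $\alpha$ never
admits two independent relations of this kind. Proposition \ref{prop:relations} makes it unnecessary to decide such
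questions, since all relations together have bounded weight.
\end{rem}

\end{document}
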